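# Maximal minors and linear powers: a short proof from Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruns, Conca and Varbaro proved that, under height conditions on the ideals of minors, the ideal of maximal minors of a matrix of linear forms has linear powers, is of fiber type, and has powers whose Betti numbers depend only on numerical data. We give a short proof over any field, assuming no result about determinantal ideals, even in the generic case. The proof also gives a formula for the Betti numbers, and yields the first two conclusions under a weaker hypothesis.

## 1. The theorem

Let $S$ be a standard graded polynomial ring over a field $K$, and let $X=(x_{ij})$ be an $m\times n$ matrix of linear forms of $S$, with $m\le n$. Write $I_j(X)$ for the ideal of $j$-minors, and put
$$I=I_m(X),\qquad c=n-m,\qquad N=\operatorname{ht} I_1(X).$$
The ideal $I$ has *linear powers* if every $I^k$ has a linear resolution. It is of *fiber type* if its Rees algebra is defined by the equations of its symmetric algebra together with equations whose coefficients lie in $K$.

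By a *tuple* we mean a sequence $a=(a_1<\dots<a_m)$ in $\{1,\dots,n\}$, and we set $a_0=0$. Tuples are partially ordered componentwise. Let $\mathcal T_k$ be the set of chains $A=(a^1\le\dots\le a^k)$ of tuples, and define
$$L(A)=\{(i,j):\ 1\le i\le m,\ \ a^s_{i-1}<j<a^s_i\ \text{ for some } s\}.$$
Since $a^s_{i-1}\ge i-1$ and $a^s_i\le i+c$, each such pair has $i\le j<i+c$. Hence
$$|L(A)|\le mc. \tag{1}$$

**Theorem.** *Let $\varepsilon\in\{0,1\}$. Suppose that $I\neq0$ and*
$$\operatorname{ht} I_j(X)\ \ge\ \min\{(m+1-j)c+1,\ N-\varepsilon\}\qquad\text{for } 1\le j\le m. \tag{$*$}$$
*Then:*

*(a) $I$ has linear powers.*

*(b) $I$ is of fiber type.*

*(c) If $\varepsilon=0$, the Betti numbers of $I^k$ depend only on $m,n,k,N$. Explicitly,*
$$\sum_i\beta_i(I^k)\,t^i=\sum_{A\in\mathcal T_k,\ |L(A)|<N}(1+t)^{|L(A)|}.$$

The main theorem of Bruns, Conca and Varbaro [BCV, Theorem 3.7] assumes $\operatorname{ht}I\ge c+1$, and $(*)$ with $\varepsilon=0$ for $2\le j\le m-1$. Since $(*)$ is automatic for $j=1$, the case $\varepsilon=0$ contains their theorem in full.

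### Previous proofs

The proof in [BCV] starts from two substantial results. One is the Akin–Buchsbaum–Weyman resolution of the powers of an ideal of maximal minors [ABW]. The other is the Eisenbud–Huneke theorem on specializing the generic Rees algebra [EH], used together with the straightening law on that algebra. The proof then controls the associated primes of the powers, deforms $X$ using joins of projective varieties, and descends one hyperplane section at a time.

The most direct later approach I know is that of Cooper and Price [CP], who recover results of [BCV, Theorem 3.7] from degree bounds for the equations of Rees algebras. They show that the generic resolution specializes to an approximate resolution, to which the local cohomology bounds of Kustin, Polini and Ulrich [KPU] apply. The generic case is an input to this method.

The generic case can also be treated by Gröbner and Sagbi bases; see Conca [C] and Bruns–Conca [BC].

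### What is new

The main contribution is a complete proof, generic case included, with only two ingredients.

1. Cramer's rule gives a Gröbner basis for the syzygies of the $k$-th power of the generic ideal. Its initial module is a direct sum of ideals generated by variables. The linear resolution, its length, its Betti numbers and the Rees equations are all read off from this.
2. One short lemma on local cohomology is used twice: at a prime ideal, to locate the failure of exactness after specialization, and at the homogeneous maximal ideal, to bound degrees.

No Schur functors, Sagbi lifting, structure theory of Rees algebras, deformation of $X$, or induction on $N$ are needed. The formula in (c) and the case $\varepsilon=1$ go beyond [BCV], and I know of no earlier statement of them in this generality.

The underlying ideas have precedents. Specializing the generic resolution is the strategy of [CP]. The lemma in Section 3 is the spectral sequence argument of Eisenbud, Huneke and Ulrich [EHU], related to [GLP] and to the Peskine–Szpiro acyclicity lemma. Section 2 uses the classical straightening of Young and Hodge, the diagonal order as in [C, BC], and Schreyer's induced order on a free module. Both ingredients are proved in full below.

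### Textbook facts

Put $P_M(t)=\sum_i\beta_i(M)t^i$. For finitely generated graded modules over a polynomial ring in $h$ variables, with homogeneous maximal ideal $\mathfrak m$, we use the following standard facts.

* If $M$ is generated in degree $d$ and has a linear resolution, its Hilbert series is $t^dP_M(-t)/(1-t)^h$.
* $\operatorname{reg}M=\max\{d-i:\beta_{i,d}(M)\ne0\}=\max\{d+p: H^p_{\mathfrak m}(M)_d\neq0\}$; see [BH, §4.3].
* Let $Z$ be a graded submodule of a free module $F$ with a monomial order. The monomials outside $\operatorname{in}(Z)$ form a $K$-basis of $F/Z$ [E, Theorem 15.3]. Moreover $\beta_{i,d}(F/Z)\le\beta_{i,d}(F/\operatorname{in}Z)$, because the order filters the Koszul complex of $F/Z$, and the associated graded complex is that of $F/\operatorname{in}Z$.

## 2. The generic matrix

Let $Y=(y_{ij})$ be an $m\times n$ matrix of variables, $T=K[Y]$ and $J=I_m(Y)$. Write $[a]$ for the maximal minor with columns $a$. For $j\notin a$, let $a(l,j)$ be the tuple obtained from $a$ by replacing $a_l$ with $j$ and sorting. Cramer's rule says that, for every row $i$,
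$$y_{ij}\,[a]=\sum_{l=1}^m\pm\, y_{ia_l}\,[a(l,j)]. \tag{2}$$
Introduce one variable $z_a$ for each tuple. We call the corresponding polynomials $y_{ij}z_a-\sum_l\pm y_{ia_l}z_{a(l,j)}$ the *Cramer forms*. Let $T[z]_k$ be the module of forms of degree $k$ in the $z_a$.

**Proposition.** *Let $k\geq 1$ and $G(t)=\sum_{A\in\mathcal T_k}(1+t)^{|L(A)|}$.*

*(i) $J^k$ has a linear resolution, and $P_{J^k}=G$. In particular $\operatorname{pd}J^k\le mc$, by (1).*

*(ii) The kernel of the map $T[z]_k\to J^k$ given by $z_a\mapsto[a]$ is generated by elements of $K[z]_k$ and multiples of Cramer forms.*

*Proof.* Use the lexicographic order with
$$y_{11}>y_{12}>\dots>y_{1n}>y_{21}>\dots>y_{mn},$$
so that $\operatorname{in}[a]=y_{1a_1}\cdots y_{ma_m}$. For $A\in\mathcal T_k$ put
$$f_A=[a^1]\cdots[a^k],\qquad u_A=\operatorname{in}f_A=\prod_{i,s}y_{i,a_i^s}.$$
Let $F$ be the free $T$-module with basis $(e_A)_{A\in\mathcal T_k}$ in degree $km$, and define $\pi:F\to J^k$ by $e_A\mapsto f_A$. Call a monomial $we_A$ *reduced* if no $y_{ij}$ with $(i,j)\in L(A)$ divides $w$.

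**Step 1. Distinct reduced monomials $we_A$ have distinct products $wu_A$.**

Suppose that $wu_A=w'u_B$, where $B=(b^1\le\dots\le b^k)$ differs from $A$. Let $(i,s)$ be the lexicographically first pair with $a_i^s\ne b_i^s$. By symmetry, assume $j:=b_i^s<a_i^s$. Then $a^s_{i-1}=b^s_{i-1}<j$, so $(i,j)\in L(A)$.

The weakly increasing sequences $a_i^1,\dots,a_i^k$ and $b_i^1,\dots,b_i^k$ agree before position $s$, so $j$ occurs more often in the second. Thus $y_{ij}$ has a larger exponent in $u_B$ than in $u_A$. It therefore divides $w$, and $we_A$ is not reduced.

It follows that the images under $\pi$ of the reduced monomials are linearly independent over $K$. Taking $w=1$ also shows that the $u_A$ are distinct.

**Step 2. Every product $g$ of $k$ maximal minors is a $K$-linear combination of the $f_B$ with $u_B\le\operatorname{in}g$.**

Put $|a|=\sum_i a_i$. Suppose that $g$ has factors $[a]$ and $[b]$ with $a,b$ incomparable. Name them so that $|a|\le|b|$, and choose $i$ with $a_i>b_i$. Regard $[a][b]$ as a multilinear function of the $m+1$ columns
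$$b_1<\dots<b_i\ <\ a_i<\dots<a_m,$$
the first group taken in $[b]$ and the second in $[a]$, with all other slots fixed. It is alternating in each group. Its signed sum over all shuffles of the two groups is therefore an alternating form in $m+1$ vectors of $T^m$, hence zero.

A nontrivial shuffle exchanges some entries of $a$ for smaller entries of $b$. So $[a][b]$ is a sum of terms $\pm[a'][b']$, each with $|a'|=|a|-d$ and $|b'|=|b|+d$ for some $d>0$. In each term, the sum of $|\cdot|^2$ over the $k$ factors has increased. This sum is bounded, so repeated rewriting expresses $g$ as a combination of the $f_B$. Since the $u_B$ are distinct, the largest one that occurs is $\operatorname{in}g$.

In particular, $\pi$ is surjective.

**Step 3. Cramer's rule rewrites every monomial that is not reduced.**

Define a monomial order on $F$ by declaring $we_A\succ w'e_B$ if $wu_A>w'u_B$, or if $wu_A=w'u_B$ and $w>w'$.

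Let $(i,j)\in L(A)$, and write $f_A=[a]g$ with $a_{i-1}<j<a_i$. Multiply (2) by $g$ and apply Step 2 to each product $[a(l,j)]g$. This gives an element
$$\sigma=y_{ij}e_A-\sum_{l,B}\lambda_{l,B}\,y_{ia_l}e_B\ \in\ \ker\pi,\qquad\lambda_{l,B}\in K,$$
where $u_B\le\operatorname{in}([a(l,j)]g)$ in each term. Now compare $y_{ia_l}\operatorname{in}[a(l,j)]$ with $y_{ij}\operatorname{in}[a]$.

* If $l<i$, they first differ in row $l$, where $y_{la_l}$ has been replaced by a variable further to the right. So the former monomial is smaller.
* If $l>i$, they first differ in row $i$, where $y_{ij}y_{ia_l}<y_{ij}y_{ia_i}$. Again the former is smaller.
* If $l=i$, they are equal, and the tie is broken by $y_{ij}>y_{ia_i}$.

Hence $\operatorname{in}\sigma=y_{ij}e_A$.

**Conclusion.** Let $Z\subseteq\ker\pi$ be generated by these elements $\sigma$. By Step 3 the reduced monomials span $F/Z$ over $K$, and by Step 1 their images in $J^k$ are independent. Hence $Z=\ker\pi$, the reduced monomials are a basis of $F/Z\cong J^k$, and
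$$F/\operatorname{in}Z=\bigoplus_{A\in\mathcal T_k}\Big(T/\big(y_{ij}:(i,j)\in L(A)\big)\Big)(-km).$$
This module has a linear resolution by Koszul complexes, with Betti polynomial $G$. So $J^k$ has a linear resolution too, and equality of Hilbert series gives $P_{J^k}=G$. This proves (i).

For (ii), identify $e_A$ with $z_{a^1}\cdots z_{a^k}\in T[z]_k$. Let $Q$ be the $T$-module generated by the elements of the kernel that lie in $K[z]_k$. Step 2 gives $T[z]_k=F+Q$, so the kernel is $Z+Q$. By construction, each $\sigma$ is congruent modulo $Q$ to a multiple of a Cramer form. ∎

## 3. A lemma on complexes

**Lemma.** *Let $(R,\mathfrak m)$ be a regular local ring, or a standard graded polynomial ring over a field, of dimension $h$. Let $C:\ \cdots\to C_1\to C_0\to0$ be a bounded complex of finitely generated (graded) free $R$-modules with $\dim H_i(C)\le1$ for all $i>0$. Then, for all $i$ and $p$,*
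$$H^p_{\mathfrak m}(H_i(C))\quad\text{is a (graded) subquotient of}\quad H^h_{\mathfrak m}(C_{h+i-p}).$$

*Proof.* Tensor $C$ with the Čech complex on generators of $\mathfrak m$. Free modules have local cohomology only in degree $h$. So the cohomology of the total complex in degree $p-i$ is $H_{h+i-p}(H^h_{\mathfrak m}(C))$.

The other spectral sequence of the double complex has $E_2^{p,-i}=H^p_{\mathfrak m}(H_i(C))$. For $r\ge2$, the differential leaving this position lands in a subquotient of $H^{p+r}_{\mathfrak m}(H_{i+r-1}(C))$, which is zero by the hypothesis on dimensions. Hence $E_2=E_\infty$, and the claim follows. ∎

## 4. Proof of the theorem

The entries of $X$ generate a polynomial subring of dimension $N$, and $S$ is obtained from it by adjoining variables. Adjoining variables changes neither heights, nor Betti numbers, nor the equations of the Rees algebra. So we may assume that $\dim S=N$.

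Fix $k\geq1$, and make $S$ a $T$-algebra by $y_{ij}\mapsto x_{ij}$. Let $C$ be the minimal free resolution of $T/J^k$ tensored with $S$, and put
$$M_i=H_i(C)=\operatorname{Tor}_i^T(T/J^k,S).$$
Then $M_0=S/I^k$, and there is an exact sequence
$$0\to M_1\to J^k\otimes_TS\to I^k\to0. \tag{3}$$

**Claim: $\dim M_i\le\varepsilon$ for all $i>0$.**

Let $\mathfrak p$ be a minimal prime of the support of $\bigoplus_{i>0}M_i$, and put $h=\operatorname{ht}\mathfrak p$. We must show that $h\ge N-\varepsilon$.

Let $r$ be the rank of $X$ modulo $\mathfrak p$. After permuting rows and columns, write
$$Y=\begin{pmatrix}U&V\\ W&D\end{pmatrix},$$
where $U$ is $r\times r$ and the image of $\delta=\det U$ is not in $\mathfrak p$. (If $r=0$, take $\delta=1$.) Then
$$(M_i)_{\mathfrak p}=\operatorname{Tor}_i^{T_\delta}(T_\delta/J^kT_\delta,\,S_{\mathfrak p}).$$
These modules are not all zero, so $\delta\notin J$ and $r<m$.

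Row and column operations show that $JT_\delta$ is generated by the maximal minors of the $(m-r)\times(n-r)$ matrix $Y'=D-WU^{-1}V$. Moreover $T_\delta=K[U,V,W,\delta^{-1}][Y']$, with the entries of $Y'$ as independent variables, so $T_\delta$ is flat over $K[Y']$. By the Proposition applied to $Y'$, the module $T_\delta/J^kT_\delta$ has a free resolution of length at most $(m-r)c+1$.

Tensoring that resolution with $S_{\mathfrak p}$ gives a complex $C'$ with homology $(M_i)_{\mathfrak p}$. For $i>0$ these modules have finite length, and one of them is nonzero. For that $i$, the Lemma with $p=0$ gives $C'_{h+i}\ne0$. Hence $h\le(m-r)c$.

On the other hand $I_{r+1}(X)\subseteq\mathfrak p$, so $(*)$ gives $h\ge\min\{(m-r)c+1,\,N-\varepsilon\}$. The two inequalities force $h\ge N-\varepsilon$, which proves the Claim.

**Proof of (a).** By the Claim, the Lemma applies to $C$. By the Proposition, $C_q$ is generated in degrees at most $km-1+q$ for every $q\geq 0$. Also $H^N_{\mathfrak m}(S)$ vanishes in degrees above $-N$. So $H^p_{\mathfrak m}(M_i)$, being a subquotient of $H^N_{\mathfrak m}(C_{N+i-p})$, vanishes in degrees above $km-1+i-p$. That is,
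$$\operatorname{reg}M_i\le km-1+i\qquad\text{for all } i\ge0. \tag{4}$$
For $i=0$ this gives $\operatorname{reg}I^k\le km$. Since $I^k$ is generated in degree $km$, its resolution is linear.

**Proof of (b).** For $i=1$, (4) shows that $M_1$ is generated in degrees at most $km$. The module $J^k\otimes_T S$ vanishes below degree $km$, and its component of degree $km$ is the image of $K[z]_k$. So $M_1$ is generated by images of elements of $K[z]_k$.

Consider the presentation $S[z]\to\bigoplus_kI^k$ of the Rees algebra by the maximal minors. In degree $k$ it is the composite of the surjections
$$S[z]_k\to J^k\otimes_TS\to I^k .$$
By part (ii) of the Proposition and right exactness of the tensor product, the kernel of the first map is generated by elements of $K[z]_k$ and multiples of the specialized Cramer forms. By (3), the kernel of the second map is $M_1$.

Hence the Rees algebra is defined by elements of $K[z]$ and the specialized Cramer forms, which are linear in $z$. If the minors of $X$ are linearly dependent, we pass to a minimal presentation by factoring out linear forms of $K[z]$. This preserves both kinds of equations. So $I$ is of fiber type.

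**Proof of (c).** Let $\varepsilon=0$. The alternating sum of the Hilbert series of the $C_i$, and the Hilbert series of $M_0=S/I^k$, are respectively
$$\frac{1-t^{km}G(-t)}{(1-t)^N}\qquad\text{and}\qquad\frac{1-t^{km}P_{I^k}(-t)}{(1-t)^N}.$$
They differ by a polynomial, because the $M_i$ with $i>0$ have finite length by the Claim. Therefore
$$P_{I^k}(t)\equiv G(t)\pmod{(1+t)^N}.$$
By Hilbert's syzygy theorem, $\deg P_{I^k}<N$. So $P_{I^k}$ is the remainder of $G(t)=\sum_A(1+t)^{|L(A)|}$ on division by $(1+t)^N$. This remainder is the sum of the terms with $|L(A)|<N$. ∎

## 5. Remarks

**An example.** For $m=2$, $n=4$, $k=2$ there are twenty chains, and
$$G=1+4s+10s^2+4s^3+s^4,\qquad s=1+t.$$
If $\operatorname{ht}I=3$ and $N\ge5$, as for every rational normal scroll of codimension three, then $I^2$ has Betti numbers $20,40,28,8,1$. If $\operatorname{ht}I=N=3$, only the first three terms remain. They give $15,24,10$, the Betti numbers of $(x_1,x_2,x_3)^4$.

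**The case $\varepsilon=1$.** This case applies whenever $I\ne0$ and $\dim S/I\le1$, since then $\operatorname{ht}I_j(X)\ge\operatorname{ht}I\ge N-1$ for all $j\le m$. By the Hilbert–Burch theorem, every linearly presented perfect ideal of height two in three variables is therefore of fiber type. Classes of such ideals were treated in [DRS].

**Sharpness.** Neither (a) nor (b) holds for $\varepsilon=2$. Examples 3.11 and 2.6 of [BCV] are height two ideals of maximal minors of linear matrices in four variables, so they satisfy $(*)$ with $\varepsilon=2$. The square of the first has a nonlinear resolution, and the second is not of fiber type.
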